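# Uniform analyticity of heat production for interacting lattice fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bru, de Siqueira Pedra and Hertling proved that the heat produced by an electric field in a free lattice Fermi gas is analytic at zero field strength, uniformly in the volume. For interacting fermions in dimension $d\ge2$, only Gevrey bounds of order $d$ were known. We prove uniform analyticity for interacting fermions in every dimension, at every field strength and for every duration $T$. No spatial decay beyond summability is needed. The guaranteed radius of analyticity is $e^{-O(T)}$ in general and of order $T^{-d}$ for finite-range interactions. Both orders are optimal for $d\ge2$. For ergodic disorder, the heat per unit volume converges at every field strength to a deterministic analytic function.

## 1. Introduction

### 1.1 Known results

Let $Q_t(\eta)$ be the heat produced by a vector potential $\eta\mathbf A(t,x/l)$. For free fermions in a bounded potential, [1, Theorems 3.2 and 3.4] show that $Q_t$ equals the internal energy increment. They also give a multi-commutator series for small $\eta$, and the bound
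$$|\partial_\eta^kQ_t(0)|\le D\,l^d\,C^k\,k!. \tag{1}$$

For interacting fermions the best result I know is that of Bru and de Siqueira Pedra [2, §§4–5]. For exponentially decaying interactions they obtain (1) with $(k!)^d$ in place of $k!$, which gives analyticity only for $d=1$. For polynomial decay they control finitely many derivatives. The limit of $Q_t/(\eta^2l^d)$ as $(\eta,l^{-1})\to0$ is treated in [3].

More recent results on neighbouring questions are restricted to a free reference dynamics, to first order, or to short times:

- Zhao, Marvian and Tong [4] prove convergence, in the Majorana 1-norm, of the expansion around free fermions for couplings of order $t^{-(2d+1)}$.
- Acuña Flores, Henheik, Lemm and Toniolo [5] give first-order comparisons with error of order $\eta t^{d+1}$.
- Jakšić, Pillet and Szczepanek [6] control complex evolutions of time-evolved observables, for short times when $d\ge2$.

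### 1.2 Setting

Let $\mathcal U$ be the CAR algebra over $\mathbb Z^d$ with finitely many modes per site, and let $\mathcal U_X$ be its local subalgebras. Distances are taken in the sup norm.

An *interaction* $G$ assigns an even element $G(X)\in\mathcal U_X$ to each finite nonempty $X$. It need not be self-adjoint, and $\operatorname{Re}G$, $\operatorname{Im}G$ are defined termwise. Put
$$\|G\|_\kappa=\sup_x\sum_{X\ni x}e^{\kappa|X|}\|G(X)\|.$$
We say $G$ has *range* $R\in\mathbb N$ if $G(X)=0$ for $\operatorname{diam}X>R$. It is *quadratic* if each term is a combination of the $a_i^*a_j$. If $G$ has finitely many terms, $G$ also denotes their sum.

Fix $\kappa,J,T>0$ and a closed interval $I\subset\mathbb R$, possibly a point or all of $\mathbb R$. Let $I_r=\{\eta\in\mathbb C:\operatorname{dist}(\eta,I)<r\}$. We assume:

* **(H1)** The static interaction is $V+\Phi$. Both parts are self-adjoint, and $V$ consists of uniformly bounded one-site terms.
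* **(H2)** The drive $\Psi_t^\eta$, for $t\in[0,T]$ and $\eta\in I_1$, is supported on a fixed finite family of sets. Both $\Psi$ and $\partial_t\Psi$ are jointly continuous and holomorphic in $\eta$. The drive is self-adjoint for real $\eta$, and $\Psi^\eta_0=0$.
* **(H3)** $\|\Phi\|_\kappa+\|\Psi_t^\eta\|_\kappa\le J$ for all $t,\eta$.

The extent of the drive is measured by
$$\mathsf v=\sup_{\eta\in I_1}\int_0^T\sum_Xe^{\kappa|X|}\|\partial_t\Psi^\eta_t(X)\|\,dt,$$
which we assume finite.

Let $H_\Lambda=\sum_{X\subset\Lambda}(V+\Phi)(X)$. Let $\tau_t$ be the static Heisenberg dynamics and, for real $\eta$, let $\tau^\eta_t$ be the driven one. Both exist by Lemma 8. Let $\varrho$ be any $(\tau,\beta)$-KMS state with $\beta>0$. As in [1], set
$$\rho_t=\varrho\circ\tau_t^\eta,\qquad Q_t(\eta)=\beta^{-1}S(\rho_t|\varrho),$$
where $S\ge 0$ is Araki's relative entropy.

**The electric-field model.** Take one mode per site, $n_x=a_x^*a_x$, and $V(\{x\})=(2d+\lambda\omega(x))n_x$ with $\omega\in[-1,1]^{\mathbb Z^d}$. Let $\Phi$ consist of the nearest-neighbour hopping $-a_x^*a_y-a_y^*a_x$ and a pair interaction $\nu(x-y)n_xn_y$, with any real even $\nu\in\ell^1(\mathbb Z^d)$.

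Let $\mathbf A$ be a smooth vector potential multiplied by the indicator of a cube, with $\mathbf A(0,\cdot)=0$. For neighbours $x,y$, let $\phi_{xy}(t)$ be the line integral of $\mathbf A(t,\cdot/l)$ from $x$ to $y$. Set
$$\Psi^\eta_t(\{x,y\})=(1-e^{-i\eta\phi_{xy}(t)})a_x^*a_y+(1-e^{i\eta\phi_{xy}(t)})a_y^*a_x. \tag{2}$$
Then (H1)–(H3) hold with $I=\mathbb R$ and with $J$ independent of $l,\lambda,\omega$. Moreover $\mathsf v\le C_{\mathbf A}l^d$ for $l\ge1$. The model of [1] is the case $\nu=0$.

### 1.3 Results

**Theorem 1.** Assume (H1)–(H3), and let $t\in[0,T]$. For real $\eta$ the first law holds:
$$Q_t(\eta)=\lim_{\Lambda\uparrow\mathbb Z^d}\big(\rho_t(H_\Lambda)-\varrho(H_\Lambda)\big)=\int_0^t(\rho_s-\rho_t)(\partial_s\Psi^\eta_s)\,ds. \tag{3}$$
The function $Q_t$ extends holomorphically to $I_r$, where $|Q_t|\le M\mathsf v$. The constants $r$ and $M$ can be chosen as follows.

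* **(a)** In general, $r=e^{-C(1+T)}$ and $M=e^{C(1+T)}$, with $C=C(\kappa,J)$.
* **(b)** If $\Phi,\Psi$ have range $R$, then $r=C^{-1}(1+T)^{-d}$ and $M=e^{C(1+T)}$, with $C=C(d,R,J)$.
* **(c)** If $V,\Phi,\Psi$ are quadratic, then $r=1$ and $M=2e^{4JT/\kappa}$. If $d=1$ and $\Phi,\Psi$ have range $R$, then $r=1$ and $M=M(R,J,T)$.

In particular,
$$|\partial_\eta^kQ_t(\eta)|\le M\,\mathsf v\,k!\,r^{-k}\qquad(\eta\in I,\ k\ge0). \tag{4}$$
If $0\in I$ and $\Psi^0=0$, then also $|Q_t(\eta)|\le M\mathsf v|\eta|^2/r^2$ on $I_r$.

The constants do not depend on $V$, $\beta$ or $\varrho$. Thus (1) holds for every summable pair interaction, in every dimension, and uniformly around every real field strength.

Parts (a) and (b) are the main new results. Part (c) is included for comparison, and its one-dimensional case is in the spirit of Araki [11]. After rescaling $\mathbf A$, part (c) shows that the Taylor series in [1] converges uniformly in $l\ge1$ on every disc.

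Next consider the electric-field model with $\omega$ distributed by a shift-ergodic probability measure. Write $\omega_x=\omega(\cdot+x)$, and let $\chi_x$ be the translation automorphism $a_y\mapsto a_{y+x}$. Suppose $\varrho^\omega$ is a measurable family of KMS states with $\varrho^\omega\circ\chi_x=\varrho^{\omega_x}$. This is automatic when the KMS states are unique, for example when $\nu=0$.

**Theorem 2 (heat density at finite field).** Fix $t\in[0,T]$, and let $r$ be as in Theorem 1. There is a deterministic holomorphic function $\mathbf q_t$ on $\{|\operatorname{Im}\eta|<r\}$ such that, almost surely, $l^{-d}Q_t\to\mathbf q_t$ locally uniformly as $l\to\infty$. For real $\eta$ it is given by (14).

So the nonlinear corrections to Joule's law exist to all orders and form a convergent series. For free fermions this was anticipated in [1, §3.3].

**Theorem 3 (optimality).** Take $I=\{0\}$, two modes per site, and $T\ge48d$. There are $J=J(d,\kappa)$ and $C=C(d)$ such that the following hold. The suprema run over $\beta$ and over systems satisfying (H1)–(H3) for which $Q_T$ is entire.

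* **(a)** If $d\ge2$ and $y\ge CT^{-d}$, then $\sup|Q_T(iy)|/\mathsf v=\infty$, already among nearest-neighbour systems.
* **(b)** If $y\ge2^{-T/16}$, then $\sup|Q_T(iy)|/\mathsf v=\infty$, already among systems whose terms involve at most two sites.

This optimality concerns the class of drives in Theorem 1. I do not claim it for the particular drive (2).

Exponential decay in the diameter, as in [2], allows some many-body terms that (H3) excludes. Proposition 10 shows that with such terms uniform analyticity is false, and the Gevrey order $d$ cannot be lowered.

**Sources of the methods.** Lemma 4 is a version of an inequality of Kuwahara [7, Theorem 2.1], who also used it to follow the degree of an operator through successive short time steps. The additional idea here is to interpolate against unitarity at each step, which allows non-self-adjoint generators for arbitrarily long times. Section 4 adapts to such generators the irreducible-path method of Chen and Lucas [8], in the multi-path form of McDonough, Yin, Lucas and Zhang [9]. The multiscale trees in Section 7 are inspired by Bouch [10].

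## 2. A Bernstein inequality

In Sections 2–4 we work in a fixed finite volume $\Lambda$. No constant depends on $\Lambda$. Let
$$\mathcal P_q=\sum_{Z\subset\Lambda,\ |Z|\le q}\mathcal U_Z.$$
An element of $\mathcal P_q$ may be spread over all of $\Lambda$. Recall that an even element of $\mathcal U_X$ commutes with $\mathcal U_Z$ when $X\cap Z=\emptyset$.

We use Bernstein's classical inequality: an entire function $f$ of exponential type at most $\sigma$, bounded on $\mathbb R$, satisfies $\sup_{\mathbb R}|f'|\le\sigma\sup_{\mathbb R}|f|$. It extends to vector-valued functions by applying linear functionals.

**Lemma 4.** Let $g(G)=\sup_x\sum_{X\ni x}|X|\,\|G(X)\|$. If $G$ is self-adjoint and $A\in\mathcal P_q$, then
$$\|[G,A]\|\le2q\,g(G)\|A\|.$$
For general $G$ the same holds with $4$ in place of $2$.

*Proof.* Splitting into real and imaginary parts, we may assume $G$ self-adjoint. Write $g=g(G)$.

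First let $h=\sum_{X\in F}h_X$, where the sets in $F$ are disjoint and each $h_X\in\mathcal U_X$ is even and self-adjoint, with norm at most $g$. If $A\in\mathcal U_Z$ and $|Z|\le q$, then at most $q$ of these commuting terms act on $A$. So $e^{ith}Ae^{-ith}$ is a finite sum of exponentials with frequencies in $[-2qg,2qg]$. By linearity the same is true for all $A\in\mathcal P_q$. This function has norm $\|A\|$ on $\mathbb R$, so Bernstein's inequality gives $\|[h,A]\|\le2qg\|A\|$.

It remains to write $G$ as an average of such operators $h$. Give each $X$ with $G(X)\ne0$ an independent exponential clock of rate $\mu_X=|X|\,\|G(X)\|$. Let $F$ consist of the sets whose clock rings before the clocks of all other sets meeting them. The sets in $F$ are disjoint, and
$$p_X:=\mathbb P(X\in F)=\frac{\mu_X}{\sum_{Y\cap X\ne\emptyset}\mu_Y}\ge\frac{\|G(X)\|}{g}.$$
Hence $h_X=G(X)/p_X$ has norm at most $g$, and $G=\mathbb E\sum_{X\in F}h_X$. ∎

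## 3. Non-self-adjoint evolution without spatial decay

Let $G_u=H_u+iK_u$, $u\in[0,T]$, be a piecewise continuous interaction with $H_u,K_u$ self-adjoint. Define $\alpha^G(A)=B(T)$, where
$$B'(u)=i[G_u,B(u)],\qquad B(0)=A.$$
If $K=0$, then $\alpha^G$ is an isometry.

**One-site terms.** Suppose a self-adjoint, possibly time-dependent, one-site interaction is added to $G$. In the interaction picture it disappears, and each $G_u(X)$ is conjugated by a product of even one-site unitaries. This preserves supports, parity, and the norms of $G_u(X)$, $H_u(X)$ and $K_u(X)$. Theorems 5 and 7 therefore remain valid, with the same constants, after adding any such term.

Put $b=\kappa/3$ and $\theta=b^3/16$.

**Theorem 5.** Let $m\ge1$ be an integer, and suppose
$$\int\|H_u\|_\kappa\,du\le m\theta,\qquad\int\|K_u\|_\kappa\,du\le3^{-m}\theta.$$
Then $\|\alpha^G(A)\|\le6^me^{bq}\|A\|$ for all $A\in\mathcal P_q$.

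For $a\ge0$ define
$$|A|_a=\inf\Big\{\sum_qe^{aq}\|A_q\|:\ A=\sum_qA_q,\ A_q\in\mathcal P_q\Big\}.$$
This is a norm, and $\|A\|\le|A|_0$.

**Lemma 6.** Suppose $\int\|H_u\|_\kappa du\le\theta$ and $\int\|K_u\|_\kappa du\le\varepsilon\theta$, with $0<\varepsilon<1$. Then
$$|\alpha^G(A)|_a\le6\,|A|_{3a+2\varepsilon b}\qquad(0\le a\le b/2).$$

*Proof.* It suffices to prove $|\alpha^G(A)|_a\le6e^{(3a+2\varepsilon b)q}$ for $A\in\mathcal P_q$ with $\|A\|=1$.

*Step 1: expansion by degree.* Let $F$ be any time-dependent interaction with $\int\|F_u\|_\kappa du\le2\theta$. Let $F^{(n)}$ be its part with $|X|=n$. Then
$$g(F_u^{(n)})\le ne^{-3bn}\|F_u\|_\kappa,\qquad [F_u^{(n)},\mathcal P_j]\subset\mathcal P_{j+n}.$$

In the Dyson series of $\alpha^F(A)$, consider the term containing $F^{(n_1)},\dots,F^{(n_k)}$ in this order, and let $n=\sum_j n_j$. This term lies in $\mathcal P_{q+n}$. By Lemma 4 and $x^k/k!\le e^x$, its norm is at most
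$$\frac{(8\theta)^k(q+n)^k}{k!}\prod_jn_je^{-3bn_j}\le\Big(\frac{8\theta}b\Big)^ke^{bq}\prod_jn_je^{-2bn_j}.$$
We have $\sum_{n\ge1}ne^{-bn}=(2\sinh(b/2))^{-2}\le b^{-2}$ and $8\theta/b^3=1/2$. Collecting the terms with equal $n$ gives
$$\alpha^F(A)=\sum_{n\ge0}B_n,\qquad B_n\in\mathcal P_{q+n},\qquad\sum_ne^{bn}\|B_n\|\le2e^{bq}. \tag{5}$$

*Step 2: interpolation against unitarity.* The function $f(z)=\alpha^{H+zK}(A)$ is entire. By (5), $\|f(z)\|\le2e^{bq}$ for $|z|\le1/\varepsilon$. For real $z$ we have $\|f(z)\|=1$.

In the upper half-disc of radius $1/\varepsilon$, the harmonic measure of the arc seen from $i$ is $\frac4\pi\arctan\varepsilon\le\min(1,2\varepsilon)$. Since $\log\|f\|$ is subharmonic,
$$\|\alpha^G(A)\|=\|f(i)\|\le2e^{2\varepsilon bq}. \tag{6}$$

*Step 3: truncation.* Apply (5) with $F=G$. Since $a\le b/2$,
$$\sum_{n>2q}e^{an}\|B_n\|\le e^{-bq}\sum_ne^{bn}\|B_n\|\le2.$$
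The remaining part $\sum_{n\le2q}B_n$ lies in $\mathcal P_{3q}$. By (6) and the last display, its norm is at most $2e^{2\varepsilon bq}+2$. Hence
$$|\alpha^G(A)|_a\le4e^{(3a+2\varepsilon b)q}+2e^{aq}\le6e^{(3a+2\varepsilon b)q}.\qquad∎$$

*Proof of Theorem 5.* Split $[0,T]$ into $m$ intervals, on each of which $\int\|H_u\|_\kappa du\le\theta$. Let $\varepsilon=3^{-m}$ and $a_j=\varepsilon b(3^j-1)$. Then $a_0=0$ and $a_{j+1}=3a_j+2\varepsilon b$. Also $a_{m-1}\le b/3$ and $a_m\le b$. Applying Lemma 6 to each interval, starting from the last, gives
$$\|\alpha^G(A)\|\le|\alpha^G(A)|_{a_0}\le6^m|A|_{a_m}\le6^me^{bq}\|A\|.\qquad∎$$

## 4. Non-self-adjoint evolution with finite range

**Theorem 7.** Let $G=H+iK$ have range $R$, with $\|G_u\|_0\le J$ for all $u$ and $\int_0^T\|K_u\|_0\,du\le\varepsilon$. Let $A\in\mathcal U_{X_0}$ with $\operatorname{diam}X_0\le R$. There is $C=C(d,R,J)$ such that
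$$\varepsilon\le C^{-1}(1+T)^{1-d}\quad\Longrightarrow\quad\|\alpha^G(A)\|\le e^{C(1+T)}\|A\|.$$
If $d=1$, then $\|\alpha^G(A)\|\le C(R,J,T,\varepsilon)\|A\|$ for every $\varepsilon$.

*Proof.* Let $\ell\ge1$ be an integer to be chosen, and put $L=2\ell R$. Tile $\mathbb Z^d$ by cubes of side $L$, called blocks. Each block is *adjacent* to the $3^d-1$ blocks around it. Distinct non-adjacent blocks are at distance greater than $L$.

Assign to each set $X$ of diameter at most $R$ a block $c(X)$ that meets it. Intersecting sets then have equal or adjacent blocks. Let $c_0=c(X_0)$.

*Step 1: grouping the Dyson series.* Let $E$ be the set of pairs $(X,u)$ with $\emptyset\ne X\subset\Lambda$, $\operatorname{diam}X\le R$ and $u\in[0,T]$. Give it the product of counting and Lebesgue measure. For finite subsets $\xi\subset E$, write $\int d\xi=\sum_n\frac1{n!}\int_{E^n}$. Coinciding times form a null set, which we ignore.

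For $\xi=\{(X_j,u_j)\}_{j=1}^n$ with $u_1<\dots<u_n$, put
$$D(\xi)=i^n[G_{u_n}(X_n),[\dots,[G_{u_1}(X_1),A]\dots]],\qquad c(\xi)=\{c(X_1),\dots,c(X_n)\}.$$
In finite volume the Dyson series converges absolutely. Therefore
$$\alpha^G(A)=\sum_SB_S,\qquad B_S=\int\mathbf 1[c(\xi)=S]\,D(\xi)\,d\xi,$$
where $S$ runs over finite sets of blocks.

Call $\xi$ *connected* if each $X_j$ meets $X_0\cup\dots\cup X_{j-1}$. Otherwise $D(\xi)=0$. So $B_S=0$ unless $S\cup\{c_0\}$ is connected under adjacency. By the standard count of connected sets in a graph of bounded degree, there are at most $C_d^n$ such $S$ with $|S|=n$.

Fix $S$. Choose a maximal family $c_0,c_1,\dots,c_m$ of pairwise non-adjacent blocks in $S\cup\{c_0\}$. By maximality, $m\ge3^{-d}|S|-1$.

*Step 2: chains.* A *chain* for $c_j$, where $1\le j\le m$, is a sequence $(Y_1,s_1),\dots,(Y_\ell,s_\ell)$ in $E$ with
$$c(Y_1)=c_j,\qquad Y_i\cap Y_{i+1}\ne\emptyset,\qquad s_1>\dots>s_\ell.$$
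Its sets lie within distance $\ell R=L/2$ of $c_j$. So they avoid $X_0$, and chains for different $j$ are disjoint. The *forbidden set* of the chain is
$$\{(X,u):c(X)=c_j,\ u<s_1\}\ \cup\ \bigcup_{i<\ell}\{(X,u):X\cap Y_i\ne\emptyset,\ u<s_{i+1}\}.$$

A connected $\xi$ with $c(\xi)=S$ contains exactly one chain for $c_j$ whose forbidden set it avoids. Indeed, $(Y_1,s_1)$ must be the earliest element of $\xi$ with block $c_j$, and $(Y_{i+1},s_{i+1})$ must be the earliest element whose set meets $Y_i$. This rule does produce a chain: $Y_i$ avoids $X_0$, so connectedness forces $s_{i+1}<s_i$.

Let $\gamma$ denote an $m$-tuple of chains, one for each $c_j$. Let $F(\gamma)$ be the union of their forbidden sets, and let $E_{S'}=\{(X,u)\in E:c(X)\in S'\}$. The uniqueness just shown and inclusion–exclusion give
$$\mathbf 1[c(\xi)=S]\,D(\xi)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\sum_{\gamma\subset\xi}\mathbf 1[\xi\subset E_{S'}\setminus F(\gamma)]\,D(\xi).$$
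Integrate, and write $\xi=\gamma\cup\xi'$. The $n!/(n-m\ell)!$ ways to place $\gamma$ among $n$ labelled points turn $d\xi$ into $d\gamma\,d\xi'$, where $d\gamma$ is the product measure. Thus
$$\|B_S\|\le\sum_{S'\subset S}\int d\gamma\,\Big\|\int_{\xi'\subset E_{S'}\setminus F(\gamma)}D(\gamma\cup\xi')\,d\xi'\Big\|. \tag{7}$$

*Step 3: resummation.* The inner integral in (7) is a product of propagators, with the commutators from $\gamma$ inserted between them, applied to $A$. The propagators belong to the interaction $G$ restricted to $E_{S'}\setminus F(\gamma)$.

The self-adjoint part of this interaction generates isometries. The time integral of the norm of its imaginary part is at most $\varepsilon L^d|S|$. So the inner integral has norm at most
$$e^{2\varepsilon L^d|S|}\,\|A\|\prod_{(Y,s)\in\gamma}2\|G_s(Y)\|.$$

Let $J'=2(R+1)^dJ$. For one chain, summing over $Y_\ell,\dots,Y_1$ and integrating over the ordered times gives
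$$\int\prod_{i=1}^\ell2\|G_{s_i}(Y_i)\|\le L^d\frac{(J'T)^\ell}{\ell!}\le L^d\Big(\frac{eJ'T}{\ell}\Big)^\ell. \tag{8}$$

*Step 4: summation.* Let $\mu\ge1$. Take $\ell=\lceil C_\mu(1+T)\rceil$, where $C_\mu=C(\mu,d,R,J)$ is so large that the right side of (8) is at most $p:=e^{-2\cdot3^d\mu\ell}$ and $2C_de^{-\mu\ell}\le1/2$.

Since $p^m\le p^{-1}e^{-2\mu\ell|S|}$, inequality (7) gives
$$\|\alpha^G(A)\|\le p^{-1}\|A\|\sum_{n\ge0}\big(2C_d\,e^{2\varepsilon L^d-2\mu\ell}\big)^n\le2p^{-1}\|A\|,$$
provided $2\varepsilon(2R\ell)^d\le\mu\ell$. The choice $\mu=1$ proves the first claim. For $d=1$ the proviso holds with $\mu=\max(1,4R\varepsilon)$. ∎

## 5. Proof of Theorem 1

### 5.1 Infinite volume

The following is the standard argument of [13, Theorem 6.2.4].

**Lemma 8.** Consider self-adjoint, piecewise continuous interactions with a common majorant $\|G_t(X)\|\le\mu(X)$, where $\bar\mu:=\sup_x\sum_{X\ni x}e^{\kappa|X|}\mu(X)<\infty$. Their finite-volume dynamics converge strongly as $\Lambda\uparrow\mathbb Z^d$. If $G^{(j)}_t(X)\to G_t(X)$ for all $t,X$, then the limiting dynamics also converge strongly.

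*Proof.* Let $a\ge0$, $\epsilon>0$ and $a+\epsilon\le\kappa$. For finite $Z$,
$$\sum_{X\cap Z\ne\emptyset}\mu(X)e^{a|Z\cup X|}\le\bar\mu|Z|e^{a|Z|}\le\frac{\bar\mu}{e\epsilon}e^{(a+\epsilon)|Z|}.$$
Use this $k$ times with $\epsilon=\kappa/k$. On a time interval of length $h$, the $k$-th Dyson term for $A\in\mathcal U_Z$ then has a summable majorant of total mass at most $e^{\kappa|Z|}(2h\bar\mu/\kappa)^k\|A\|$.

For $2h\bar\mu<\kappa$ and local $A$, both claims follow by dominated convergence. The maps are isometries, so the claims extend to all $A$ by density, and then to all times by composition. ∎

In particular, $\tau$ is a strongly continuous group, and the domain of its generator $\delta$ contains the local elements.

### 5.2 The first law

We follow the argument of [1]. Fix a real $\eta$, and write $W_t=\sum_X\Psi^\eta_t(X)$ and $w_t=\tau_t(W_t)$. Let $\Gamma_t'=i\Gamma_tw_t$ with $\Gamma_0=1$. Then
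$$\tau_t^\eta(A)=\Gamma_t\tau_t(A)\Gamma_t^*.$$
Hence $\rho_t=\varrho(U^*\cdot U)$ for the unitary $U=\tau_{-t}(\Gamma_t^*)$. The map $t\mapsto w_t$ is continuous in the graph norm of $\delta$, so $t\mapsto\Gamma_t$ is $C^1$ in that norm.

Let $\mathcal D$ be either $\delta$ or a bounded derivation. Differentiating in $t$ shows that
$$-i\Gamma_t\mathcal D(\Gamma_t^*)=-\int_0^t\Gamma_s\mathcal D(w_s)\Gamma_s^*\,ds. \tag{9}$$

We use the formula of Jakšić and Pillet [12, Theorem 1.1]: for a $(\tau,\beta)$-KMS state $\varrho$ and a unitary $U\in\operatorname{Dom}\delta$,
$$S(\varrho(U^*\cdot U)|\varrho)=-i\beta\varrho(U^*\delta(U)).$$
Together with the invariance of $\varrho$ and (9), it gives
$$Q_t=-\int_0^t\varrho(\Gamma_s\delta(w_s)\Gamma_s^*)\,ds=-\int_0^t\rho_s(\delta W_s)\,ds. \tag{10}$$
Now $\frac d{ds}\rho_s(W_s)=\rho_s(\delta W_s)+\rho_s(\partial_sW_s)$ and $W_0=0$. So (10) equals the last expression in (3).

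Next, (9) with $\mathcal D=i[\tau_t(H_\Lambda),\cdot\,]$ gives
$$\rho_t(H_\Lambda)-\varrho(H_\Lambda)=-\int_0^t\varrho\Big(\Gamma_s\,\tau_t\big(i[H_\Lambda,\tau_{s-t}(W_s)]\big)\,\Gamma_s^*\Big)ds. \tag{11}$$

Consider $f_\Lambda(z)=e^{izH_\Lambda}\tau_{s-t}(W_s)e^{-izH_\Lambda}$. Approximate $\tau_{s-t}$ in finite volume and apply Theorem 5, this time counting $V$ as part of $G$. This bounds $f_\Lambda$ on a disc around $0$, uniformly in $\Lambda$ and $s$.

For real $z$ we have $f_\Lambda(z)\to\tau_{z+s-t}(W_s)$. By Vitali's theorem and Cauchy's estimate, $f_\Lambda'(0)\to\delta\tau_{s-t}(W_s)$ boundedly. So (11) converges to (10), which proves (3).

### 5.3 Analytic continuation

Let $\Lambda$ contain the support of the drive. For $\eta\in I_1$, let $U_t$ solve $iU_t'=(H_\Lambda+\Psi^\eta_t)U_t$ with $U_0=1$. Put $\tau_t^{\eta,\Lambda}(A)=U_t^{-1}AU_t$. This is holomorphic in $\eta$.

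In the notation of Section 3, $\tau_t^{\eta,\Lambda}=\alpha^{V+G}$. Here $G_u$ is $\Phi+\Psi^\eta_{t-u}$ restricted to $\Lambda$ for $u\le t$, and the whole generator is set to zero for $u>t$. Thus $\|G_u\|_\kappa\le J$, and $K_u=\operatorname{Im}\Psi^\eta_{t-u}$ for $u\le t$.

Suppose $\eta\in I_r$ with $r\le1/2$, and let $x$ be the nearest point of $I$. Since $\Psi^x$ is self-adjoint, Cauchy's estimate gives
$$\|K_u\|_\kappa\le\sup_s\|\Psi_s^\eta-\Psi_s^x\|_\kappa\le2Jr.$$

We claim that in each case of the theorem, for $\eta\in I_r$, $s,t\le T$ and $A=\partial_s\Psi^\eta_s(X)$,
$$\|\tau_t^{\eta,\Lambda}(A)\|\le\tfrac12Me^{\kappa|X|}\|A\|. \tag{12}$$

* In case (a), use Theorem 5 with $m=\lceil JT/\theta\rceil$ and $2JrT\le3^{-m}\theta$.
* In case (b), use Theorem 7 with $\varepsilon=2JrT$.
* In case (c) with $d=1$, use Theorem 7 with $\varepsilon=JT$, which is valid on all of $I_1$.
* In the quadratic case, $B(u)$ stays in the span of the $a_i^*a_j$, which lies in $\mathcal P_2$. Since $g(K_u)\le J/\kappa$ on $I_1$, Lemma 4 gives $\|[K_u,B(u)]\|\le(4J/\kappa)\|B(u)\|$. Duhamel's formula around the self-adjoint part and Grönwall's inequality give the bound $e^{4JT/\kappa}\|A\|$.

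By (12), the holomorphic functions
$$\eta\mapsto\int_0^t\varrho\big((\tau_s^{\eta,\Lambda}-\tau_t^{\eta,\Lambda})(\partial_s\Psi^\eta_s)\big)\,ds$$
are bounded by $M\mathsf v$ on $I_r$. By Lemma 8 and (3), they converge to $Q_t(\eta)$ for real $\eta$. Vitali's theorem gives the extension, and Cauchy's estimate gives (4).

If $\Psi^0=0$, then $Q_t(0)=0$. Since $Q_t\ge0$ on the real axis, also $Q_t'(0)=0$. The Schwarz lemma gives the quadratic bound for $|\eta|<r$. For $|\eta|\ge r$ it follows from $|Q_t|\le M\mathsf v$. ∎

### 5.4 The multi-commutator series

The summed tree-decay bounds of [1] also extend to interacting fermions.

**Corollary 9.** Let $0\le s_k\le\dots\le s_1\le t\le T$ and $A\in\mathcal U_Z$. Let $G_1,\dots,G_k$ be interactions with finitely many terms and $\|G_j\|_\kappa\le1$. Then, with $C=C(\kappa,J)$,
$$\big\|[\tau_{s_k}(G_k),[\dots,[\tau_{s_1}(G_1),\tau_t(A)]\dots]]\big\|\le k!\,e^{C(1+T)(k+1)}e^{\kappa|Z|/3}\|A\|.$$

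*Proof.* Work in finite volume. Up to a phase, the multi-commutator is the derivative $\partial_{z_1}\cdots\partial_{z_k}$ at $0$ of
$$\tau_{s_k}\,e^{iz_k\operatorname{ad}G_k}\,\tau_{s_{k-1}-s_k}\cdots e^{iz_1\operatorname{ad}G_1}\,\tau_{t-s_1}(A).$$
Let $m=\lceil JT/\theta\rceil+1$. Theorem 5 bounds this expression by $6^me^{b|Z|}\|A\|$ for $|z_j|\le3^{-m}\theta/k$. Apply Cauchy's estimate and $k^k\le e^kk!$, and let $\Lambda\uparrow\mathbb Z^d$. ∎

If $0\in I$ and $\Psi^0=0$, then $\|\Psi_t^\eta\|_\kappa\le J|\eta|$. Insert the Dyson series for $\rho_s$ and $\rho_t$ in (3). The $k$-th term is then absolutely bounded by $2\mathsf v e^{C(1+T)}(JTe^{C(1+T)}|\eta|)^k$. So the multi-commutator series for $Q_t/\mathsf v$ converges absolutely for small $\eta$, uniformly in the volume.

## 6. Proof of Theorem 2

Let $\mathbf F$ be a real vector potential, $C^1$ in time and bounded together with $\partial_t\mathbf F$. It need not have compact support. Let $\Psi^{\mathbf F}$ be the drive (2) with $\eta\mathbf A(t,\cdot/l)$ replaced by $\mathbf F$. Lemma 8 gives a dynamics $\tau^{\omega,\mathbf F}$. Define
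$$O(\omega,\mathbf F)=\sum_{j=1}^d\int_0^t\big(\tau_s^{\omega,\mathbf F}-\tau_t^{\omega,\mathbf F}\big)\big(\partial_s\Psi_s^{\mathbf F}(\{0,e_j\})\big)\,ds.$$
By Lemma 8, $O$ is sequentially norm continuous. Here $\omega$ converges pointwise, and the bond integrals of $\mathbf F$ and $\partial_t\mathbf F$ converge pointwise and boundedly.

Fix a real $\eta$. For $y\in\mathbb R^d$ put
$$\mathbf F_{l,y}(s,x)=\eta\mathbf A\big(s,(\lfloor ly\rfloor+x)/l\big),\qquad\mathbf F_y(s,x)=\eta\mathbf A(s,y).$$
By (3) and covariance,
$$l^{-d}Q_t(\eta)=\int_{\mathbb R^d}\varrho^{\omega_{\lfloor ly\rfloor}}\big(O(\omega_{\lfloor ly\rfloor},\mathbf F_{l,y})\big)\,dy.$$
For $l\ge1$ the integrand is uniformly bounded and supported in a fixed bounded set.

Suppose $y$ is not on the boundary of the cube supporting $\mathbf A$. Then $\mathbf F_{l,y}\to\mathbf F_y$ in the sense above. Since $[-1,1]^{\mathbb Z^d}$ is compact,
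$$\sup_\omega\|O(\omega,\mathbf F_{l,y})-O(\omega,\mathbf F_y)\|\to0.$$
With $f(\omega,y)=\varrho^\omega(O(\omega,\mathbf F_y))$, dominated convergence gives
$$l^{-d}Q_t(\eta)-\int f(\omega_{\lfloor ly\rfloor},y)\,dy\longrightarrow0. \tag{13}$$

The function $f$ vanishes for $y$ outside the cube. By the same compactness argument, it is continuous in $y$ on the cube, uniformly in $\omega$. So it is a uniform limit of finite sums $\sum_j g_j(\omega)\mathbf 1_{D_j}(y)$, with $g_j$ bounded and measurable and $D_j$ boxes.

For such $g$ and $D$, the multiparameter pointwise ergodic theorem gives
$$\int_Dg(\omega_{\lfloor ly\rfloor})\,dy\to|D|\,\mathbb Eg\quad\text{almost surely}.$$
For boxes with a corner at the origin this is the Dunford–Zygmund theorem. Other boxes follow by inclusion–exclusion. Combining this with (13), almost surely
$$l^{-d}Q_t(\eta)\longrightarrow\mathbf q_t(\eta):=\int_{\mathbb R^d}\mathbb E\,\varrho^\omega\big(O(\omega,\mathbf F_y)\big)\,dy. \tag{14}$$

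On a single set of full measure, (14) holds for all rational $\eta$. By Theorem 1, the functions $l^{-d}Q_t$, $l\ge1$, are uniformly bounded on the strip. Vitali's theorem gives locally uniform convergence to a holomorphic function. This function is deterministic because its values at rational points are. It agrees with (14) at every real $\eta$, since (14) holds almost surely for each one. ∎

## 7. Optimality

### 7.1 Proof of Theorem 3

With two modes per site, the even part of $\mathcal U_{\{x\}}$ contains a unital copy of $M_2(\mathbb C)$, generated by the pairwise products of three Majorana operators. Copies at different sites commute, and we treat them as qubits.

Let $P_x=|1\rangle\langle1|_x$, $V(\{x\})=P_x$ and $\Phi=0$. Let $\varrho$ be the product Gibbs state. On any finite set of qubits it tends to $|\mathbf 0\rangle=|0\cdots0\rangle$ as $\beta\to\infty$.

**An echo protocol.** Take a rooted tree of degree at most $\max(3,2d)$ on $n$ sites. Let $o$ be its root and $p$ its parent map. Give each $x\ne o$ an angle $\varphi_x\in(0,\pi/2]$. Suppose the sum of the angles along every path from the root is at most $T/4-1$. Put
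$$N=\sum_{x\in\text{tree}}P_x,\qquad\Pi=\prod_{x\ne o}\sin\varphi_x.$$

Define a unitary $\mathsf C$ as follows. First apply $e^{-i\pi\sigma^y_o/4}$ during one unit of time. Then apply each gate $\exp(-i\varphi_xP_{p(x)}\sigma_x^y)$ during a time $\varphi_x$, starting when the gate of $p(x)$ ends. Gates that overlap in time commute. Using rescalings of one smooth pulse of height at most $2$, this takes time at most $T/4$.

Fix a real $x_0$ with $|x_0|\le2\pi/T$. After $\mathsf C$, apply $e^{-i\zeta N}$ with $\zeta=(\eta+x_0)T/2$, by a pulse of duration $T/2$. Then apply $\mathsf C^*$. Let $G_t^\eta$ generate this protocol, and take
$$\Psi_t^\eta(X)=e^{-itN}G_t^\eta(X)e^{itN}.$$
Then (H1)–(H3) hold with $J=J(d,\kappa)$, and $\mathsf v\le C(d,\kappa)Tn$. The conjugation makes $G^\eta_t$ the generator in the interaction picture with respect to $V$.

By (3), $Q_T$ is a trigonometric polynomial in $\zeta$ of degree at most $n$. As $\beta\to\infty$, its coefficients converge to those of
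$$F(\zeta)=\langle\psi|e^{i\zeta N}\,\mathsf CN\mathsf C^*\,e^{-i\zeta N}|\psi\rangle,\qquad\psi=\mathsf C|\mathbf 0\rangle.$$

The controlled gates fix $|\mathbf 0\rangle$. Let $\psi_1$ be the image under the controlled gates of the basis vector in which only the root is occupied. Then $\langle\mathbf 0|\psi_1\rangle=0$ and $\langle\mathbf 1|\psi_1\rangle=\Pi$, where $|\mathbf 1\rangle=|1\cdots1\rangle$. A computation on the root qubit gives
$$\psi=\frac{|\mathbf 0\rangle+\psi_1}{\sqrt2},\qquad\mathsf CN\mathsf C^*|\mathbf 0\rangle=\frac{|\mathbf 0\rangle-\psi_1}2.$$
So the coefficient of $e^{-in\zeta}$ in $F$ is
$$\langle\psi|\mathbf 0\rangle\,\langle\mathbf 0|\mathsf CN\mathsf C^*|\mathbf 1\rangle\,\langle\mathbf 1|\psi\rangle=-\Pi^2/4.$$

It follows that $|F|\ge\frac14\Pi^2e^{nyT/2}$ somewhere on the line $\operatorname{Im}\zeta=yT/2$. By periodicity we can choose $x_0$ so that this point corresponds to $\eta=iy$. For large $\beta$ we then have
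$$|Q_T(iy)|\ge\tfrac18\exp\Big(\frac{nyT}2-2\log\frac1\Pi\Big). \tag{15}$$
It remains to find arbitrarily large trees for which $n^{-1}\log(1/\Pi)$ is small.

**Part (a).** Let $L=\lfloor T/(48d)\rfloor$. Take the box $\{0,\dots,2^hL-1\}^d$ with root $0$, so that $n=(2^hL)^d$.

For $0\le i<h$, join each point of $2^iL\mathbb Z^d$ in the box to the point of $2^{i+1}L\mathbb Z^d$ obtained by rounding down. Use a monotone lattice path, which has at most $2d\,2^iL$ vertices. Let $Z_i$ be the union of these paths. Set $\varphi_x=4^{-i}$ for the largest $i$ with $x\in Z_i$, and $\varphi_x=\pi/2$ if there is no such $i$.

Every site reaches $L\mathbb Z^d$ along a path with at most $dL$ vertices, and then reaches $0$ along the chosen paths. The total angle on this route is at most
$$2dL+\sum_i2d\,2^iL\,4^{-i}\le6dL\le T/4-1.$$
So a shortest-path spanning tree of the box, for the vertex weights $\varphi_x$, is admissible.

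Since $\sin\varphi\ge\varphi/2$ on $(0,1]$ and $d\ge2$,
$$\log\frac1\Pi\le\sum_{i<h}2^{(h-i)d}\,2d\,2^iL\,\log(2\cdot4^i)\le C'(d)\,L^{1-d}n.$$
If $y\ge C(d)T^{-d}$ with $C(d)$ large, the right side of (15) grows exponentially in $n$ as $h\to\infty$, whereas $\mathsf v=O(n)$.

**Part (b).** Let $m=\lfloor T/16\rfloor$. Place a complete binary tree of depth $h+m$ anywhere in $\mathbb Z^d$. Use the angle $2^{-i}$ at depth $h-i$ for $0\le i<h$, and the angle $\pi/2$ at depths greater than $h$.

The angle sums are at most $2+2m\le T/4-1$. Moreover,
$$\log\frac1\Pi\le\sum_{i<h}2^{h-i}(i+1)\log2\le3\cdot2^{-m}n.$$
If $y\ge2^{-T/16}$, then $yT/2\ge12\cdot2^{-m}$. So (15) again grows exponentially in $n$ as $h\to\infty$. ∎

### 7.2 The weight in (H3) is necessary

Fix a smooth $f\ge0$ supported in $(0,T)$, with $\int f=1$. Take one mode per site, and let $X_1,X_2$ be disjoint sets of $n$ sites each. Put
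$$B=\prod_{x\in X_1}a_x^*\prod_{y\in X_2}a_y,\qquad N_1=\sum_{x\in X_1}n_x.$$

**Proposition 10.** Let $V=0$. Let $\Phi$ have the single term $-g(B+B^*)$, where $0<g\le1/(10T)$. Let the drive be the voltage pulse $\eta f(t)N_1$, with $I=\{0\}$. Then $\mathsf v=O(n)$ and, for large $\beta$,
$$|\partial_\eta^kQ_T(0)|\ge\tfrac12g\,n^k\qquad\text{for all even }k\ge2.$$

*Proof.* We have $[N_1,B]=nB$. The operator $B+B^*$ has norm $1$ and largest eigenvalue $1$. So $\varrho(B+B^*)\ge3/4$ for large $\beta$.

Expand the driven dynamics in powers of $\Phi$. The spectrum of $N_1$ lies in $[0,n]$, so the drive alone propagates over $[s,s']$ with norm at most $\exp(n|\operatorname{Im}\eta|\int_s^{s'}f)$. Hence
$$\tau_T^\eta(\Phi)=-g(e^{in\eta}B+e^{-in\eta}B^*)+E(\eta),$$
where $E$ is entire and
$$\|E(\eta)\|\le g(e^{2gT}-1)e^{n|\operatorname{Im}\eta|}\le\tfrac14g\,e^{n|\operatorname{Im}\eta|}.$$
Bernstein's inequality gives $\|E^{(k)}(0)\|\le gn^k/4$.

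By (3), $Q_T(\eta)=\varrho(\tau_T^\eta(\Phi))-\varrho(\Phi)$. For even $k\ge2$, the main term contributes at least $3gn^k/4$ in modulus to the $k$-th derivative at $0$. The claim follows. ∎

This has two consequences.

1. No weight $e^{o(|X|)}$ can replace $e^{\kappa|X|}$ in (H3). Such a weight allows $g=e^{-o(n)}$, whereas (4) with even $k\approx rn$ would force $g\le e^{-rn+o(n)}$.
2. Exponential decay in the diameter alone gives nothing better than Gevrey order $d$. Take $X_1,X_2$ to be adjacent cubes of even side $k$, and $g=ce^{-\mu k}$ with fixed $\mu>0$ and small $c>0$. Then $|\partial_\eta^kQ_T(0)|/\mathsf v\ge c_1^k(k!)^d$ for some $c_1>0$ independent of $k$.

## References

1. J.-B. Bru, W. de Siqueira Pedra, C. Hertling, *Heat production of non-interacting fermions subjected to electric fields*, Comm. Pure Appl. Math. 68 (2015); arXiv:1611.07706.
2. J.-B. Bru, W. de Siqueira Pedra, *Lieb–Robinson Bounds for Multi-Commutators and Applications to Response Theory*, Springer, 2017; arXiv:1702.08869.
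3. J.-B. Bru, W. de Siqueira Pedra, *From the 2nd law of thermodynamics to AC-conductivity measures of interacting fermions in disordered media*, arXiv:1703.02276.
4. C. Zhao, I. Marvian, Y. Tong, *Efficient classical simulation of weakly interacting fermion dynamics*, arXiv:2608.19448.
5. J. Acuña Flores, J. Henheik, M. Lemm, D. Toniolo, *Comparing weakly interacting and free quantum dynamics locally*, arXiv:2611.27707.
6. V. Jakšić, C.-A. Pillet, A. Szczepanek, *Dynamical conservation laws in quantum spin systems*, arXiv:2610.21489.
7. T. Kuwahara, *Exponential bound on information spreading induced by quantum many-body dynamics with long-range interactions*, arXiv:1509.00521.
8. C.-F. Chen, A. Lucas, *Operator growth bounds from graph theory*, arXiv:1905.03682.
9. B. T. McDonough, C. Yin, A. Lucas, C. Zhang, *Lieb–Robinson bounds with exponential-in-volume tails*, arXiv:2502.02652.
10. G. Bouch, *Complex-time singularity and locality estimates for quantum lattice systems*, J. Math. Phys. 56 (2015).
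11. H. Araki, *Gibbs states of a one dimensional quantum lattice*, Comm. Math. Phys. 14 (1969), 120–157.
12. V. Jakšić, C.-A. Pillet, *A note on the entropy production formula*, Contemp. Math. 327 (2003), 175–181.
13. O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics II*, 2nd ed., Springer.
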